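\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dom}{dom}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\uth}{\mathrm{U}^{\text{\th}}}

\begin{document}

\title[O-minimal sets in unstable structures]{A short proof that unstable structures in o-minimal theories interpret o-minimal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hasson and Onshuus proved that an unstable structure $\CN$ definable in a dense o-minimal structure $\CM$ interprets an infinite linear order which is o-minimal in the structure induced from $\CN$. We give a short proof of this theorem and of its version for types, using only compactness and the basic theory of o-minimal structures. The order is obtained in one step, as a quotient of an unstable set of least dimension. The classes of the quotient are stable, and the order is $\CM$-definably isomorphic to an interval of $\CM$.
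\end{abstract}

\maketitle

\section{Background}

\subsection{Introduction}

A structure interpreted in an o-minimal one may retain no trace of the order, as happens with the complex field inside the real field. With a Zilber-type trichotomy for such structures in view, Peterzil suggested that instability should be enough to recover an o-minimal set. Hasson and Onshuus confirmed this in \cite{HO}, and the result is the basis of their analysis of unstable minimal types in \cite{HO2}. The purpose of this note is to give a short and elementary proof.

We use the following terminology from \cite{HO}.

\begin{definition}
Let $\CN$ be a structure.
\begin{enumerate}
\item An $\CN$-definable set $Z$ is \emph{finite by o-minimal} if some quotient of $Z$ by a definable equivalence relation with finite classes has a definable linear order for which it is o-minimal, in the full structure induced from $\CN$.
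\item A type is \emph{finite by o-minimal} if it has $\uth$-rank $1$ and one of its non-algebraic extensions contains a finite by o-minimal set.
\item A type is \emph{strongly stable} if no definable quasi order has an infinite chain among its realisations, in any elementary extension.
\end{enumerate}
\end{definition}

The two main results of \cite{HO}, Theorems 1.2 and 1.4 there, are contained in the following statements.

\begin{theorem}\label{local}
Let $\CN$ be an infinite structure interpretable in a dense o-minimal structure.
\begin{enumerate}
\item Some infinite $\CN$-definable subset of $N$ is stable or finite by o-minimal.
\item Suppose that $\CN$ is $\kappa$-saturated, $N_0\subseteq N$ and $|N_0|<\kappa$. Then every non-algebraic $p\in S_1^{\CN}(N_0)$ has a non-algebraic extension $q\in S_1^{\CN}(N)$ which is strongly stable or finite by o-minimal.
\end{enumerate}
\end{theorem}

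\begin{theorem}\label{global}
Let $\CN$ be an unstable structure interpretable in a dense o-minimal structure $\CM$. Then $\CN^{eq}$ defines an infinite linear order which is o-minimal in the structure induced from $\CN$.

More precisely, every unstable $\CN$-definable set has an $\CN$-definable subset $P$, with an $\CN$-definable equivalence relation $E$ whose classes are stable, such that $P/E$ carries such an order. This order is $\CM$-definably isomorphic to an open interval of $\CM$.
\end{theorem}

The proof in \cite{HO} has three stages. The first treats partial orders of dimension one. The second finds an infinite $\CN$-definable set of smaller dimension inside an unstable set of dimension greater than one. The third uses \th-forking and local stability in $\CN^{eq}$ to keep the smaller set unstable, so that an induction can proceed. The argument below needs no separate one-dimensional case, no passage to $\CN^{eq}$ before the last step, and no forking calculus. The rank $\uth$ appears only because it is part of the statement of Theorem \ref{local}(2).

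Several ingredients come from \cite{HO}. One is the plan of making an $\CN$-definable quasi order linear along an $\CM$-definable curve, by finding a generic boundary point and then maximising a number of sign changes \cite[\S3]{HO}. This in turn goes back to Shelah's proof that unstable dependent theories have the strict order property \cite[II.4]{Sh}. The two functions $m$ and $u$, which locate a point against the curve from below and from above, occur in \cite[\S2.2]{HO}. The fibres of $m$ are studied by means of lengths of chains in \cite[\S3.1]{HO}.

The new step is the following. In an unstable set of least dimension, the generic fibres of $m$ are \emph{$\CN$-definable}. They have smaller dimension, so they are stable, and therefore $u$ takes only finitely many values on each of them. This forces $m=u$ near a generic point of the curve, and there the quasi order is already linear modulo the fibres.

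In a much more general setting, Simon \cite{Si} showed that every unstable dependent theory admits a $\bigvee$-definable linear quasi order. That theorem does not by itself give a definable order, and we do not use it. Our references and comparisons are to the arXiv text of \cite{HO}, where Theorem 1.4 assumes that $\CM$ eliminates imaginaries. As we recall it, the journal version already drops this assumption, and we claim no novelty for its removal.

\medskip

\noindent In Section \ref{curves} we construct an increasing curve inside any unstable partial type. In Section \ref{main} we carry out the step just described and deduce both theorems.

\subsection{Stable sets and o-minimal preliminaries}

\begin{definition}
A \emph{ladder} in a set $Z$ for an $\CN$-formula $\phi(x,y)$ is a sequence of pairs $(a_i,b_i)$ with $a_i\in Z$, such that $\phi(a_i,b_j)$ holds if and only if $i\le j$. The set $Z$ is \emph{unstable} if some $\CN$-formula has ladders of every finite length in $Z$, and \emph{stable} otherwise.
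\end{definition}

For a quasi order $\preceq$ we write $x\prec y$ if $x\preceq y$ and $y\not\preceq x$. A \emph{chain} is a $\prec$-increasing sequence. A chain gives a ladder for $\preceq$, so chains in a stable set have bounded length. In particular, a type whose set of realisations is stable is strongly stable.

Throughout, $\CM$ is a dense o-minimal structure and $\CN$ is interpreted in $\CM$. Deleting endpoints changes nothing, so we assume that there are none. We identify a subset of $N^r$ with its preimage under the interpretation. Its dimension is the o-minimal dimension of that preimage, but its cardinality is counted in $N^r$. Definability allows parameters, and the notions $\dcl$, $\tp$ and ``$A$-definable'' refer to $\CM$.

Until Section \ref{deduction}, $\CM$ is a monster model. We take it to be special, so that $\CN$ is a monster model as well. The letter $A$ denotes a small subset of $M$ containing the parameters of the interpretation. A \emph{partial type} is a small set of $\CN$-formulas in finitely many variables, closed under conjunction and identified with its set of realisations.

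We use the following standard results; see \cite[Chapters 3 and 4]{vdD}.

\begin{fact}\label{facts}
\leavevmode
\begin{enumerate}
\item Finite $A$-definable subsets of $M$ lie in $\dcl(A)$. An $A$-definable function $M\to M\cup\{\pm\infty\}$ is continuous at every point outside $\dcl(A)$.
\item An $A$-definable set is a finite union of $A$-definable cells. Cells are definably connected, and a coordinate projection maps a cell of dimension $k$ bijectively onto an open cell in $M^k$. A definable subset of $M^k$ has dimension $k$ if and only if it has interior.
\item In a definable family of subsets of $M$, the number of boundary points is bounded.
\item Dimension is definable in families. If $X\ne\emptyset$ and $f\colon X\to M\cup\{\pm\infty\}$ are $A$-definable and $c\in M\setminus\dcl(A)$, then $\dim f^{-1}(c)<\dim X$.
\end{enumerate}
\end{fact}

The next lemma is a folklore property of generic points.

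\begin{lemma}\label{homog}
Let $c\in M\setminus\dcl(A)$. There is an open interval $J\ni c$ such that all pairs $s<t$ in $J$ have the same type over $A$. Consequently, all points of $J$ realise $\tp(c/A)$, and $t\notin\dcl(As)$ whenever $s,t\in J$ are distinct.
\end{lemma}

\begin{proof}
By saturation it suffices to treat a single $A$-definable relation $R(s,t)$. Negating $R$ if necessary, assume that $R(c,t)$ holds for all $t>c$ close to $c$. The function
\[
f(s)=\sup\{b\mid R(s,t)\text{ for all }t\in(s,b)\}
\]
is continuous at $c$, and $f(c)>c$. Fix $b$ with $c<b<f(c)$. A small enough interval $J\ni c$ lies below $b$ and satisfies $f>b$ on $J$. Then $R(s,t)$ holds for all $s<t$ in $J$.

For the consequences, note that every point of $J$ begins an increasing pair in $J$, and that $t$ can be moved to infinitely many other points of $J$ without changing $\tp(s,t/A)$.
\end{proof}

We call such a $J$ \emph{homogeneous over $A$}. In particular, there are points $s$ arbitrarily close to $c$, on either side, with $c\notin\dcl(As)$.

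\section{Finding an increasing curve}\label{curves}

This section is devoted to the proof of:

\begin{proposition}\label{curve}
Let $\pi$ be an unstable partial type. There are an $\CN$-definable quasi order $\preceq$, an open interval $I\subseteq M$ and an $\CM$-definable function $l$ on $I$, with values in $\pi$, such that $l(s)\prec l(t)$ for all $s<t$ in $I$.
\end{proposition}

Say that a definable set $S\subseteq M$ \emph{drops} at $c$ if, for some $a<c<b$, it contains $(a,c)$ and is disjoint from $(c,b)$. By o-minimality:
\begin{itemize}
\item[$(*)$] If $a<b$, the point $a$ is interior to $S$ and $b$ is interior to $M\setminus S$, then $S$ drops at some point of $(a,b)$.
\end{itemize}
Indeed, the supremum of the interior of $S\cap(a,b)$ is such a point.

\subsection{A curve with a generic cut}

\begin{lemma}\label{cut}
Let $\pi$ be an unstable partial type. There are an $\CN$-formula $\phi(x,y)$, a set $A$ over which $\pi$ and $\phi$ are defined, an $A$-definable partial function $l$ on $M$ and a point $c\in\dom l\setminus\dcl(A)$ such that $l(c)\in\pi$ and, for some $y$, the set
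\[
S_y:=\{t\in\dom l\mid \phi(l(t),y)\}
\]
drops at $c$.
\end{lemma}

\begin{proof}
Let $\phi$ witness that $\pi$ is unstable. Choose an $\CM$-definable set $W$, of least dimension $k$, such that $\phi$ has ladders of every finite length in $W\cap\pi$. The points $a_i$ of a ladder are distinct, so $k\ge1$. Let $\phi$, $\pi$ and $W$ be defined over $A$. By Ramsey's theorem and compactness there is a ladder $(a_i,b_i)_{i\in\mathbb Z}$ in $W\cap\pi$ in which all the $a_i$ have the same type $p$ over $A$. Put $D=\{x\in W\mid\phi(x,b_0)\}$.

If $C\subseteq W$ is an $A$-definable set in $p$, then $C\cap D$ contains the $a_i$ with $i\le0$, and $C\setminus D$ contains the others. By the choice of $k$,
\begin{equation}\label{both}
\dim(C\cap D)=\dim(C\setminus D)=k.
\end{equation}
So we may shrink $W$ to a cell in $p$ and identify it, by a projection, with an open cell in $M^k$. By \eqref{both} and cell decomposition, $p$ is generated by open $A$-definable cells.

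Call $e\in W$ a \emph{switch} if, on some line through $e$ parallel to a coordinate axis, $D$ or its complement drops at $e$. The switches form a definable set.

\begin{claim}
Every open $A$-definable cell $C\subseteq W$ in $p$ contains a switch.
\end{claim}

\begin{proof}
Suppose not, and let $Q\subseteq C$ be an open box. By $(*)$, $D$ is finite or cofinite on each line segment of $Q$ parallel to an axis. We show that $Q\cap D$ and $Q\setminus D$ cannot both have interior.

If they do, choose $x\in Q\cap D$ and $x'\in Q\setminus D$ whose $2k$ coordinates are $\dcl$-independent over the parameters of $Q$ and $D$. Pass from $x$ to $x'$ by changing one coordinate at a time. Two consecutive points lie on a common segment of $Q$. The finite exceptional set on that segment is definable from the parameters and the $k-1$ common coordinates, so it contains neither point. Hence each step preserves membership in $D$, which is absurd.

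It follows that the interiors of $C\cap D$ and $C\setminus D$ have disjoint closures in $C$. These closures cover $C$, and both are non-empty by \eqref{both}. This contradicts the definable connectedness of $C$.
\end{proof}

By saturation, some switch $e$ realises $p$, say in the direction of the $j$-th axis. Then $e\in\pi$, and the coordinates of $e$ are independent over $A$. Add the $e_i$ with $i\ne j$ to $A$, put $c=e_j$, and let $l(t)$ be the point obtained from $e$ by replacing $e_j$ with $t$, whenever this point is in $W$. After negating $\phi$ if necessary, $S_{b_0}$ drops at $c$.
\end{proof}

\subsection{Ordering the curve}

\begin{proof}[Proof of Proposition \ref{curve}]
Fix $\phi$, $A$ and $l$ as in Lemma \ref{cut}, and fix $K$ such that every $S_y$ has fewer than $K$ boundary points. Consider all triples $(T,c,y)$ such that
\[
T\subseteq\dom l\text{ is finite},\quad c\in\dom l\setminus\dcl(AT),\quad l(c)\in\pi,\quad S_y\text{ drops at }c.
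\]
Lemma \ref{cut} gives one with $T=\emptyset$. The \emph{weight} of a triple is the number of pairs of consecutive points of $T$ of which exactly one lies in $S_y$. Weights are at most $2K$, so we can fix a triple $(T,c,y)$ of maximal weight.

Adding points to $T$ does not lower the weight. Using Lemma \ref{homog} twice, we may therefore assume that $c$ lies between consecutive points $a<b$ of $T$ with $a\in S_y$ and $b\notin S_y$. Let $J\ni c$ be homogeneous over $AT$. Then $J\subseteq(a,b)\cap\dom l$ and $l(J)\subseteq\pi$. Put
\[
Y_0=\{z\mid S_z\cap T=S_y\cap T\}.
\]
This set is $\CN$-definable, with parameters $l(t)$ for $t\in T$ and those of $\phi$.

\begin{claim}\label{initial}
If $z\in Y_0$ and $S_z$ drops at $c'\in J$, then $S_z$ contains all points of $J$ below $c'$ and no point of $J$ above $c'$.
\end{claim}

\begin{proof}
Suppose that $s\in J\setminus S_z$ and $s<c'$. By homogeneity, $c'\notin\dcl(ATs)$. By Lemma \ref{homog} there is $s'\in S_z\cap(s,c')$ with $c'\notin\dcl(ATss')$. Membership in $S_z$ alternates along $a<s<s'<b$. So $(T\cup\{s,s'\},c',z)$ is a triple of greater weight, a contradiction. If $s\in J\cap S_z$ and $s>c'$, argue in the same way with $s'\in(c',s)\setminus S_z$.
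\end{proof}

Choose $s_1<\dots<s_K<t_1<\dots<t_K$ in $J$. Let $I=(s_K,t_1)$, and let $Y$ be the $\CN$-definable set of those $z\in Y_0$ for which $S_z$ contains every $s_i$ and no $t_i$.

Let $z\in Y$. Some $s_i$ and some $t_j$ are not boundary points of $S_z$, so $S_z$ drops in $J$ by $(*)$. By Claim \ref{initial}, $S_z\cap I$ is an initial segment of $I$. Conversely, every $c'\in I$ realises $\tp(c/AT)$, so there is $z\in Y_0$ such that $S_z$ drops at $c'$. By Claim \ref{initial} this $z$ lies in $Y$, and $S_z$ separates the points of $I$ below $c'$ from those above it. Hence the quasi order
\[
x\preceq x'\iff\forall z\in Y\,\bigl(\phi(x',z)\to\phi(x,z)\bigr)
\]
satisfies $l(s)\prec l(t)$ for all $s<t$ in $I$.
\end{proof}

\section{Interpreting an o-minimal set}\label{main}

\subsection{Unstable sets of least dimension}

Both theorems will follow from the next one. For Theorem \ref{global} only the case of a definable $\pi$ is needed, and in that case the shrinking of $X$ in the proof can be ignored once $X\subseteq\pi$.

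\begin{theorem}\label{core}
Let $\pi$ be an unstable partial type. Among the $\CN$-definable sets whose intersection with $\pi$ is unstable, let $X$ have the least dimension, $d$. Then there are an $\CN$-definable set $P\subseteq X$ and an $\CM$-definable map $m$ from $P$ onto an open interval of $M$ such that:
\begin{enumerate}
\item the relation $m(x)<m(y)$ on $P$ is $\CN$-definable;
\item every fibre of $m$ meets $\pi$ and has dimension less than $d$.
\end{enumerate}
In particular, the fibres of $m$ are $\CN$-definable and have stable intersection with $\pi$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{curve} to $X\cap\pi$ to obtain $\preceq$, $I$ and $l$. For $x\in X$ put
\[
m(x)=\sup\{t\in I\mid l(t)\preceq x\},\qquad u(x)=\inf\{t\in I\mid x\preceq l(t)\},
\]
where $\sup\emptyset$ and $\inf\emptyset$ are the left and right endpoints of $I$, respectively. For $t\in I$ we have
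\begin{equation}\label{cuts}
t<m(x)\ \Rightarrow\ l(t)\preceq x,\qquad u(x)<t\ \Rightarrow\ x\preceq l(t).
\end{equation}
Moreover $m\le u$, both functions are weakly increasing with respect to $\preceq$, and $m(l(t))=u(l(t))=t$.

Let everything so far be defined over $A$. Fix $c\in I\setminus\dcl(A)$, and put $F=m^{-1}(c)$ and $G=u^{-1}(c)$. By Fact \ref{facts}(4), both sets have dimension less than $d$.

To \emph{shrink} $X$ will mean to intersect it with a formula of $\pi$, and to restrict $m$, $u$, $F$ and $G$ accordingly. This does not affect $X\cap\pi$, the curve $l$, or any of the properties above.

\begin{claim}\label{fibre}
After shrinking $X$, the set $F$ is $\CN$-definable.
\end{claim}

\begin{proof}
For $x\in X$ consider the $\CN$-definable set
\[
D_x=\{z\in X\mid l(c)\preceq z\preceq x\}\ \cup\ \{z\in X\mid z\preceq l(c),\ z\not\preceq x\}.
\]
If $m(x)\ne c$, then $D_x$ contains $l(t)$ for every $t$ strictly between $c$ and $m(x)$. So it contains an infinite chain in $\pi$.

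Suppose that $m(x)=c$. A point $z$ of the first part of $D_x$ has $m(z)=c$ by monotonicity. A point $z$ of the second part has $u(z)\le c$. In fact $u(z)=c$, since otherwise \eqref{cuts} gives $z\preceq l(t)\preceq x$ for $u(z)<t<c$. Thus $D_x\subseteq F\cup G$, and $\dim D_x<d$. By the choice of $d$, the set $D_x\cap\pi$ is stable, so it contains no infinite chain.

Since $F$ is $\CM$-definable, saturation gives $\theta\in\pi$ and $h<\omega$ such that for no $x\in F$ does $D_x\cap\theta$ contain a chain of length $h$. Replace $X$ by $X\cap\theta$. Then
\[
F=\{x\in X\mid D_x\text{ contains no chain of length }h\}.\qedhere
\]
\end{proof}

\begin{claim}\label{finite}
After shrinking $X$ again, $u(F)$ is finite and, for some $n<\omega$, the set $F$ contains no chain of length $n$.
\end{claim}

\begin{proof}
By Claim \ref{fibre} and the choice of $d$, the set $F\cap\pi$ is stable. So chains in it have bounded length. Suppose that $x_1,\dots,x_{r+1}\in F\cap\pi$ and $u(x_1)<\dots<u(x_{r+1})$, and choose $t_j\in(u(x_j),u(x_{j+1}))$ for $j\le r$. Then $x_i\preceq l(t_j)$ if and only if $i\le j$, so we have a ladder of length $r$ for $\preceq$. Hence $r$ is bounded, and $u(F\cap\pi)$ is finite. By compactness, both conclusions persist when $\pi$ is replaced by a suitable formula of $\pi$.
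\end{proof}

Let $J\ni c$ be homogeneous over $A$, so that $J\subseteq I$. Every $s\in J$ realises $\tp(c/A)$. Therefore, for every $s\in J$, the fibre $m^{-1}(s)$ has dimension less than $d$, contains no chain of length $n$, and has finite image under $u$. Fix $a<b$ in $J$ and put
\[
P_0=\{x\in X\mid l(a)\preceq x\preceq l(b)\}.
\]

\emph{The functions $m$ and $u$ agree on $P_0$.} Indeed, let $x\in P_0$ and $s=m(x)$. Then $a\le s\le u(x)\le b$, so $s$ and $u(x)$ both lie in $J$. Also, $u(x)$ belongs to the finite $As$-definable set $u(m^{-1}(s))$, so $u(x)\in\dcl(As)$. By homogeneity, $u(x)=s$.

It follows that for $x,y\in P_0$,
\[
m(x)<m(y)\iff\exists z_1,\dots,z_n\in X\ \ (x\preceq z_1\prec\dots\prec z_n\preceq y).
\]
For if $m(x)<m(y)$, then $u(x)<m(y)$, and \eqref{cuts} gives $x\preceq l(t)\preceq y$ for all $t$ between these two values. Conversely, such a chain gives $m(x)\le m(z_i)\le m(y)$ for all $i$. If $m(x)=m(y)$, the chain lies in a single fibre over $J$, which is impossible.

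So the relation $m(x)<m(y)$ is $\CN$-definable on $P_0$, and hence so is the set $P=\{x\in P_0\mid m(l(a))<m(x)<m(l(b))\}$. The restriction of $m$ maps $P$ onto $(a,b)$, and its fibre over $t$ contains $l(t)\in\pi$.
\end{proof}

\subsection{Proofs of the main theorems}\label{deduction}

We no longer assume that $\CM$ is saturated. Let $\CM^*\succ\CM$ be a monster model, and let $\CN^*\succ\CN$ be the structure interpreted in it by the same formulas.

\begin{proof}[Proof of Theorem \ref{global}]
Let $X_0$ be an unstable $\CN$-definable set. Since $\CN$ is unstable, some $N^r$ is such a set. Apply Theorem \ref{core} in $\CM^*$ with $\pi=X_0$, choosing $X\subseteq X_0$. The inclusion $P\subseteq X_0$, the surjectivity of $m$ onto an open interval, the fact that a given $\CN$-formula defines $m(x)<m(y)$, and the bound on the dimension of the fibres are first order conditions on the parameters involved. So these parameters can be chosen in $\CM$.

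Let $E$ be the relation $m(x)=m(y)$ on $P$. Its classes are $\CN$-definable subsets of $X_0$ of dimension less than $d$, so they are stable. The map $m$ induces an isomorphism from the $\CN$-definable order on $P/E$ onto an open interval of $M$. It sends every $\CN^{eq}$-definable subset of $P/E$ to an $\CM$-definable subset of that interval, that is, to a finite union of points and intervals. Hence $P/E$ is o-minimal in the induced structure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}(1)]
If the set $N$ is stable, there is nothing to prove. Otherwise take $P\subseteq N$ and $E$ as in Theorem \ref{global}. Either some $E$-class is an infinite stable set, or all the classes are finite and $P$ is finite by o-minimal.
\end{proof}

The statement about types requires a routine check of rank. Recall from \cite{On} that $\delta(x,a)$, with $a$ possibly imaginary, \emph{strongly divides} over $C$ if $a$ has infinitely many conjugates $a'$ over $C$ and the formulas $\delta(x,a')$ are $k$-inconsistent for some $k$. A type \emph{\th-forks} over $B$ if it implies a finite disjunction of formulas, each strongly dividing over some superset of $B$. A non-algebraic type has $\uth$-rank $1$ if all its \th-forking extensions are algebraic. These notions are taken in $\CN^*$.

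\begin{lemma}\label{rank}
Let $Z$ be an $\CN^*$-definable set with a finite-to-one $\CM^*$-definable map $m\colon Z\to M^*$. Then every non-algebraic complete type containing $Z$ has $\uth$-rank $1$.
\end{lemma}

\begin{proof}
Let $\delta(x,a)$ strongly divide over a set $C$ containing the parameters of $Z$, and write $Z_w=\{x\in Z\mid\delta(x,w)\}$. It suffices to show that $Z_a$ is finite. Suppose not. By compactness and Fact \ref{facts}(4) there is an infinite $\CM^*$-definable set $W$ of parameters $w$ such that the sets $Z_w$, $w\in W$, are infinite and $k$-inconsistent. The fibres of $m$ have bounded size by saturation. So there is a finite bound on the number of $w\in W$ for which $m(Z_w)$ contains a given point.

Let $(f(w),g(w))$ be the leftmost maximal open interval in $m(Z_w)$. Finitely many intervals with the same left endpoint have a common point, so $f$ is finite-to-one and has infinite image. Let all the data be defined over $A$, and use Lemma \ref{homog} to find an interval $J\subseteq f(W)$ homogeneous over $A$. If $f(w)=s\in J$, then $g(w)>s$ and $g(w)\in\dcl(As)\cup\{+\infty\}$, so $g(w)$ lies above $J$. Thus each point of $J$ lies in infinitely many of the sets $m(Z_w)$, a contradiction.
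\end{proof}

\begin{proof}[Proof of Theorem \ref{local}(2)]
Identify $p$ with its set of realisations in $\CN^*$. If $p$ is stable, any non-algebraic extension of $p$ to $N$ is strongly stable. Otherwise apply Theorem \ref{core} with $\pi=p$. There are two cases.

If some fibre of $m$ contains infinitely many realisations of $p$, let $Z$ be that fibre. Then $Z\cap p$ is infinite and stable.

If there is no such fibre, saturation gives $\theta\in p$ such that $m$ is finite-to-one on $Z=P\cap\theta$. Every fibre of $m$ meets $p$, so $Z\cap p$ is infinite and $m(Z)$ is still the whole interval. As in the proof of Theorem \ref{global}, $Z$ is finite by o-minimal. By Lemma \ref{rank}, all non-algebraic types containing $Z$ have $\uth$-rank $1$.

In either case, the properties obtained for $Z$ are invariant under automorphisms of $\CN^*$ fixing $N_0$. Since $\CN$ is $\kappa$-saturated, such an automorphism moves the finitely many parameters of $Z$, and in the second case those of its order, into $N$. Now let $q\in S_1^{\CN}(N)$ be any non-algebraic type containing $p$ and $Z$. It is strongly stable in the first case and finite by o-minimal in the second.
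\end{proof}

\subsection{Further remarks}

The two intermediate results announced in the abstract of \cite{HO} also follow from Theorem \ref{core}. Let $\CN$ be definable in $\CM$.

Suppose first that the set $N$ is unstable and that all its infinite $\CN$-definable subsets have dimension $\dim N$. In the proof of Theorem \ref{global} with $X_0=N$, the fibres of $m$ have dimension less than $\dim N$, so they are finite. Hence $\dim N=\dim P=1$.

Suppose next that $\dim N=1$ and that $p\in S_1^{\CN}(N)$ is not strongly stable. Theorem \ref{core} applies to $p$ with $d=1$, so $P$ is finite by o-minimal and contains infinitely many realisations of $p$. By cell decomposition $N$ has a finite-to-one definable map to $M$, so $\uth(p)=1$ by Lemma \ref{rank}. Thus $p$ is finite by o-minimal.

Finally, the classes in Theorem \ref{global} cannot always be made finite. This is shown by an example from \cite[\S3]{HO}: the plane $\mathbb R^2$, with the relation that compares first coordinates as its only structure. There $d=2$, and one can take for $m$ the first coordinate and for the classes the vertical lines.

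\end{document}
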